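\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{{\mathcal G}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bl}{{\mathbf l}}
\newcommand{\res}[2]{{}_{#1}|#2}
\newcommand{\lact}{\mathbin{\triangleright}}
\newcommand{\ract}{\mathbin{\triangleleft}}
\newcommand{\ov}{\overline}

\title[The structure of proper Ehresmann semigroups]{A short proof of the structure theorem for proper Ehresmann semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kudryavtseva and Laan which describes proper Ehresmann semigroups by labelled directed graphs with compatible restrictions and corestrictions. We order words of edges letter by letter and observe that the product of two paths is the greatest path below their concatenation. Associativity follows at once, and the compatibility axiom never has to be extended from edges to paths. We show that the semigroup attached to a graph is always proper, without the condition on the congruence $\sigma$ imposed earlier. One lemma on the evaluation of paths then gives both the converse part of the theorem and the existence of proper covers.
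\end{abstract}

\maketitle

\section{Introduction}\label{s:introduction}

Ehresmann semigroups, introduced by Lawson \cite{Lawson91}, are semigroups in which every element $a$ has a domain projection $a^+$ and a range projection $a^*$. Among them are inverse semigroups, restriction semigroups and monoids of binary relations.

Two theorems of McAlister \cite{McA74} describe the structure of $E$-unitary inverse semigroups and show that these cover all inverse semigroups. For restriction semigroups the corresponding structure result is due to Cornock and Gould \cite{CG12}. The search for analogues for Ehresmann monoids was begun by Branco, Gomes and Gould \cite{BGG15}; for recent work on the one-sided case see \cite{GGW26}. Kudryavtseva and Laan \cite{KL} defined proper Ehresmann semigroups so as to include all proper restriction semigroups. They attached an Ehresmann semigroup $E\rtimes_{\G}T$ to a suitable graph $\G$ with vertices in a semilattice $E$ and labels in a monoid $T$. Their structure theorem \cite[Theorems 3.11, 3.14 and 3.15]{KL} says that this semigroup is proper if its $\sigma$-classes are given by the labels, and that all proper Ehresmann semigroups arise in this way. They also proved that proper covers always exist \cite[Theorem 4.1]{KL}.

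The aim of this note is to prove these results more simply. The main difficulty is to show that $E\rtimes_{\G}T$ is a semigroup. In \cite{KL} the eleven axioms of $\G$ are carried from edges to paths and then to classes of paths, after which associativity is obtained by a calculation. The calculation can be delegated to Lawson's theorem on Ehresmann categories \cite{Lawson91}, or to its simpler form in terms of biactions \cite{FK21,L21}, but the axioms must still be verified for classes of paths.

We replace these steps by an order-theoretic observation: both ways of multiplying three paths give the greatest path below their concatenation. The model is the classical description of the pseudoproduct in an ordered groupoid by a greatest composable pair, see \cite[Section 2]{L20}. Categories whose restrictions are greatest elements go back to Ehresmann, and were used by Stokes \cite{St22} to study Ehresmann semigroups with a compatible order. Such arguments do not apply to Ehresmann semigroups in general, since a suitable order need not exist \cite[Section 3]{St22}. Our point is that one does exist on the paths of $\G$, provided that we multiply them \emph{before} passing to their classes. To define it we view restriction and corestriction of edges as actions, as Lawson does for categories in \cite{L21}. No results of these papers are needed in the proofs.

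The note is organized as follows. Section \ref{s:prelim} fixes the notation. In Section \ref{s:structure} we recall the definitions from \cite{KL}, prove the observation above (Proposition \ref{prop:assoc}) and deduce the two halves of the structure theorem (Theorems \ref{th:construction} and \ref{th:main}). Section \ref{s:covers} treats covers. In Section \ref{s:connection} we compare the two proofs and explain how the equivalence of factorizations in \cite{KL} has to be read.

\section{Preliminaries}\label{s:prelim}

\begin{definition}[Ehresmann semigroups]
An {\em Ehresmann semigroup} is a semigroup $S$ with unary operations $^+$ and $^*$ which satisfy the identities
\begin{equation}\label{eq:axioms}
x^+x=x,\quad (x^+y^+)^+=x^+y^+=y^+x^+,\quad (xy)^+=(xy^+)^+,\quad (x^+)^*=x^+
\end{equation}
and their duals, obtained by reversing products and interchanging $^+$ and $^*$.
\end{definition}

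Morphisms and generating sets refer to all three operations. The {\em projections} $s^+$, $s\in S$, form a semilattice $P(S)$ on which both unary operations are the identity map. For $s,t\in S$ and $e\in P(S)$ the axioms give
\begin{equation}\label{eq:rules}
(es)^+=es^+,\quad (se)^*=s^*e,\quad\text{and hence}\quad (st)^+\leq s^+,\quad (st)^*\leq t^*.
\end{equation}
The semigroup $S$ is a monoid exactly when $P(S)$ has a greatest element. Indeed, an identity element satisfies $1=11^*=1^*$, and a greatest projection $e$ satisfies $se=ss^*e=s$ and dually $es=s$.

We write $a\leq_l b$, $a\leq_r b$ or $a\leq b$ if, respectively, $a=eb$, $a=bf$ or $a=ebf$ for some $e,f\in P(S)$. An {\em order ideal} is a subset, possibly empty, which is closed downwards under $\leq$. The least congruence under which all projections are related is denoted by $\sigma$. The class containing the projections is the identity of the monoid $S/\sigma$, so $a\leq b$ implies $a\mathrel{\sigma}b$.

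\section{The structure of proper Ehresmann semigroups}\label{s:structure}

The notions in the first two subsections are due to Kudryavtseva and Laan \cite{KL}.

\subsection{Matching factorizations and properness}
Let $S$ be an Ehresmann semigroup. If $s=s_1\cdots s_n$, where $n\geq 1$ and $s_i^*=s_{i+1}^+$ for $i<n$, then $(s_1,\dots,s_n)$ is called a {\em matching factorization} of $s$. In this case
\begin{equation}\label{eq:matching}
s^+=s_1^+\quad\text{and}\quad s^*=s_n^*,
\end{equation}
by induction, since $a^*=b^+$ implies $(ab)^+=(aa^*)^+=a^+$ and dually $(ab)^*=b^*$.

If all the factors lie in a subset $Y$, we speak of a {\em $Y$-factorization}. To {\em contract} it is to replace a block of consecutive factors, whose product lies in $Y$, by this product. Two $Y$-factorizations are {\em equivalent} if they are joined by a finite sequence of contractions and their inverses (see Remark \ref{rem:reading}).

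\begin{definition}[Proper Ehresmann semigroups]\label{def:proper}
An element $s\in S$ is {\em proper} if it is the only $t\in S$ with $t^+=s^+$, $t^*=s^*$ and $t\mathrel{\sigma}s$. A {\em proper generating ideal} is an order ideal $Y\supseteq P(S)$ of proper elements such that every element of $S$ has a $Y$-factorization, unique up to equivalence. If such an ideal exists, $S$ is called {\em proper}.
\end{definition}

\subsection{Labelled directed graphs with compatible restrictions and corestrictions}
Let $E$ be a semilattice and $T$ a monoid. A {\em labelled directed graph} is a set $\G\subseteq E\times T\times E$ of {\em edges} which contains $1_e=(e,1,e)$ for each $e\in E$. For an edge $c=(e,t,f)$ we put $\bd(c)=e$, $\bl(c)=t$ and $\br(c)=f$.

A {\em word} is any finite sequence of edges, and juxtaposition of words means concatenation. A {\em path} is a non-empty word $p=c_1\cdots c_n$ with $\br(c_i)=\bd(c_{i+1})$ for $i<n$. We put $\bd(p)=\bd(c_1)$, $\br(p)=\br(c_n)$, define the {\em label} $\bl(p)=\bl(c_1)\cdots\bl(c_n)$, and write
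$$\langle p\rangle=(\bd(p),\bl(p),\br(p)).$$
This triple need not be an edge.

\begin{definition}[Compatible restrictions and corestrictions]\label{def:graph}
Suppose that every element of $T$ is the label of a path. The graph $\G$ has {\em restrictions} if to each edge $c=(e,t,f)$ and each $g\leq e$ an edge $\res{g}{c}$ is assigned so that:
\begin{itemize}
\item[(R1)] $\res{g}{c}=(g,t,f')$ with $f'\leq f$;
\item[(R2)] $\res{e}{c}=c$;
\item[(R3)] $\res{h}{(\res{g}{c})}=\res{h}{c}$ for $h\leq g$;
\item[(R4)] $\langle\res{g}{p}\rangle=\res{g}{c}$ for every path $p$ with $\langle p\rangle=c$;
\item[(R5)] $\res{g}{1_e}=1_g$.
\end{itemize}
Here paths are restricted edge by edge from left to right: for a path $uq$ with first edge $u$,
$$\res{g}{(uq)}=(\res{g}{u})(\res{g'}{q}),\quad\text{where } g'=\br(\res{g}{u}).$$
{\em Corestrictions} $c|_h$, where $h\leq f$, are subject to the dual axioms (CR1)--(CR5), and paths are corestricted from right to left. The two operations are {\em compatible} if
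\begin{itemize}
\item[(C)] $(\res{g}{c})|_{\br(\res{g}{c})h}=\res{g\bd(c|_h)}{(c|_h)}$ for every edge $c$ and all $g\leq\bd(c)$, $h\leq \br(c)$.
\end{itemize}
\end{definition}

In \cite{KL} axiom (C) also records the three coordinates of this edge; they are forced by (R1) and (CR1).

Let $\G$ have compatible restrictions and corestrictions. To {\em contract} a path is to replace a subpath $u$, for which $\langle u\rangle$ is an edge, by this edge. Let $\sim$ be the equivalence relation generated by contractions and let $[p]$ be the class of $p$. The relation $\sim$ respects the concatenation of composable paths. Contractions do not change $\langle p\rangle$, so for every path $p$ and every edge $c$ we have
\begin{equation}\label{eq:edge}
p\sim c\iff\langle p\rangle=c.
\end{equation}
For arbitrary paths $p$ and $q$ we define the path
\begin{equation}\label{eq:product}
p\cdot q=(p|_g)(\res{g}{q}),\quad\text{where } g=\br(p)\bd(q).
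\end{equation}
Its label is $\bl(p)\bl(q)$. Finally, $E\rtimes_{\G}T$ is the set of all classes of paths with the operations
\begin{equation}\label{eq:operations}
[p][q]=[p\cdot q],\qquad [p]^+=[1_{\bd(p)}],\qquad [p]^*=[1_{\br(p)}].
\end{equation}
We check in Theorem \ref{th:construction} that the product is well defined.

\subsection{The semigroup of paths}
For an edge $c$ and arbitrary $e,f\in E$ put
$$e\lact c=\res{e\bd(c)}{c},\qquad c\ract f=c|_{\br(c)f}.$$
By (R1), (R3) and their duals these are actions of $E$ on the set of edges. They commute: for $g=e\bd(c)$ and $h=\br(c)f$ we have $\br(\res{g}{c})h=\br(\res{g}{c})f$ and $g\bd(c|_h)=e\bd(c|_h)$ by (R1) and (CR1), so (C) reads $(e\lact c)\ract f=e\lact(c\ract f)$.

For edges $u$ and $c$ we write
$$u\preceq c\quad\text{if}\quad u=e\lact c\ract f\ \text{ for some } e,f\in E.$$
This relation is transitive because the actions commute. By (R2) and (CR2) it is reflexive, and $\res{g}{c}\preceq c$, $c|_h\preceq c$. By (R1) and (CR1),
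\begin{equation}\label{eq:monotone}
u\preceq c\quad\text{implies}\quad \bd(u)\leq\bd(c),\quad \bl(u)=\bl(c),\quad \br(u)\leq\br(c),
\end{equation}
so it is antisymmetric. We extend it to a partial order on all words: $u_1\cdots u_m\preceq c_1\cdots c_n$ means that $m=n$ and $u_i\preceq c_i$ for all $i$.

\begin{lemma}\label{lem:greatest}
Let $x\preceq p$ be paths. If $\bd(x)\leq g\leq\bd(p)$ then $x\preceq\res{g}{p}$. Dually, if $\br(x)\leq h\leq\br(p)$ then $x\preceq p|_h$.
\end{lemma}

\begin{proof}
Let $c$ be the first edge of $p$ and $u=e\lact c\ract f$ the first edge of $x$. As $\bd(u)\leq g$, we have
$$u=g\lact u=e\lact(g\lact c)\ract f\preceq g\lact c=\res{g}{c}.$$
By \eqref{eq:monotone} the rest of $x$, if there is any, starts at the vertex $\br(u)\leq\br(\res{g}{c})$. The claim follows by induction on the length.
\end{proof}

\begin{proposition}\label{prop:assoc}
For any paths $p$ and $q$, the path $p\cdot q$ is the greatest path below the word $pq$. Consequently, the multiplication \eqref{eq:product} is associative.
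\end{proposition}

\begin{proof}
Clearly $p\cdot q\preceq pq$. A path below $pq$ has the form $yz$ with paths $y\preceq p$ and $z\preceq q$. By \eqref{eq:monotone} the vertex $\br(y)=\bd(z)$ lies below $g=\br(p)\bd(q)$. Lemma \ref{lem:greatest} gives $y\preceq p|_g$ and $z\preceq\res{g}{q}$, that is, $yz\preceq p\cdot q$.

Now let $v$ be a third path. Applying the first claim to a path $x$, and then to an initial subpath of $x$, we obtain
$$x\preceq (p\cdot q)\cdot v\iff x\preceq (p\cdot q)v\iff x\preceq pqv.$$
So $(p\cdot q)\cdot v$ is the greatest path below the word $pqv$. By symmetry, so is $p\cdot(q\cdot v)$.
\end{proof}

\subsection{From a graph to a proper Ehresmann semigroup}

\begin{theorem}\label{th:construction}
Let $\G\subseteq E\times T\times E$ be a labelled directed graph with compatible restrictions and corestrictions, and let $S=E\rtimes_{\G}T$.
\begin{enumerate}
\item $S$ is an Ehresmann semigroup and $e\mapsto[1_e]$ is an isomorphism of $E$ onto $P(S)$. In particular, $S$ is a monoid if and only if $E$ has a greatest element.
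\item The elements below $[p]$ with respect to $\leq_l$, $\leq_r$ and $\leq$ are precisely those of the form $[\res{g}{p}]$, $[p|_h]$ and $[(\res{g}{p})|_h]$, respectively.
\item If $[p]\mathrel{\sigma}[q]$ then $\bl(p)=\bl(q)$. If the converse also holds for all $p,q$, then $S/\sigma\simeq T$.
\item $S$ is proper, and $Y=\{[c]\colon c\in\G\}$ is a proper generating ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Consider a contraction of $xuy$ to $xcy$, where $c=\langle u\rangle$ and $x,y$ may be empty, and restrict both paths to a vertex $g$. The restrictions agree along $x$, so they reach $u$ and $c$ at the same vertex $h$. By (R4) we have $\langle\res{h}{u}\rangle=\res{h}{c}$. Hence they also agree along $y$, and they differ by a contraction. Thus restriction respects $\sim$, and dually so does corestriction. It follows that the operations \eqref{eq:operations} are well defined, and $S$ is a semigroup by Proposition \ref{prop:assoc}.

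Let $e\in E$ and $g=e\bd(p)$. By (CR5) we have $1_e\cdot p=1_g(\res{g}{p})$, and contracting the first two edges gives
\begin{equation}\label{eq:projection}
[1_e][p]=[\res{e\bd(p)}{p}].
\end{equation}
Hence $[p]^+[p]=[p]$ by (R2), and $[1_e][1_f]=[1_{ef}]$ by (R5). Also $[1_e]^+=[1_e]^*=[1_e]$. By \eqref{eq:product} the vertex $\bd(p\cdot q)$ depends only on $p$ and $\bd(q)$, so $([p][q])^+=([p][q]^+)^+$. This proves \eqref{eq:axioms}, and the dual identities follow by symmetry. The homomorphism $e\mapsto[1_e]$ has image $P(S)$ and is injective by \eqref{eq:edge}.

(2) This is immediate from \eqref{eq:projection} and its dual.

(3) The map $[p]\mapsto\bl(p)$ is a homomorphism onto $T$ which sends all projections to $1$. So its kernel contains $\sigma$, and if the two are equal then $S/\sigma\simeq T$.

(4) By (1) and (2), $Y$ is an order ideal containing $P(S)$. Let $c$ be an edge and suppose that $[p]^+=[c]^+$, $[p]^*=[c]^*$ and $[p]\mathrel{\sigma}[c]$. Then $\langle p\rangle=c$ by (3), and $[p]=[c]$ by \eqref{eq:edge}. So $[c]$ is proper.

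By \eqref{eq:edge} we may identify each edge $c$ with $[c]\in Y$. Since $p\cdot q=pq$ whenever $\br(p)=\bd(q)$, the $Y$-factorizations of $[p]$ are then exactly the paths in the class $[p]$. By \eqref{eq:edge} again, their contractions are exactly the contractions of paths. So they exist and are all equivalent.
\end{proof}

\subsection{The structure theorem}
We now start from an Ehresmann semigroup $S$. The next lemma is stated so that it also applies to covers.

\begin{lemma}\label{lem:evaluation}
Let $T$ be a monoid and $(Y_t)_{t\in T}$ a family of order ideals of $S$ such that $P(S)\subseteq Y_1$ and the set $\{t\colon Y_t\neq\varnothing\}$ generates $T$. Assume that:
\begin{itemize}
\item[(F)] if $(s_1,\dots,s_n)$ is a matching factorization of $s$ with $s_i\in Y_{t_i}$, and $y\in Y_{t_1\cdots t_n}$ satisfies $y^+=s^+$ and $y^*=s^*$, then $y=s$.
\end{itemize}
Then the graph $\G=\{(s^+,t,s^*)\colon t\in T,\ s\in Y_t\}$ has compatible restrictions and corestrictions, given by replacing $s$ with $gs$ and with $sh$, respectively. Moreover, there is a morphism $\pi\colon P(S)\rtimes_{\G}T\to S$, injective on projections, which sends $[(s^+,t,s^*)]$ to $s$ for all $s\in Y_t$.
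\end{lemma}

\begin{proof}
By (F) with $n=1$, an edge $c$ with label $t$ comes from a unique element of $Y_t$. We call it the {\em value} of $c$ and denote it by $\ov c$. For a path $p=c_1\cdots c_n$ we put $\ov p=\ov{c_1}\cdots\ov{c_n}$. By \eqref{eq:matching} and (F),
\begin{equation}\label{eq:value}
\ov p^{\,+}=\bd(p),\qquad \ov p^{\,*}=\br(p),\qquad\text{and}\quad \ov p=\ov c\ \text{ if } \langle p\rangle=c\in\G.
\end{equation}

The edges $\res{g}{c}$ and $c|_h$ have label $\bl(c)$ and values $g\ov c$ and $\ov ch$. They exist because $Y_{\bl(c)}$ is an order ideal. Axiom (R1) follows from \eqref{eq:rules}. In each of (R2), (R3), (R5) and (C) the two sides have the same label and the same value, namely $\ov c$, $h\ov c$, $g$ and $g\ov ch$, respectively, so they are equal. Since $(ga)(ga)^*b=gab$ and dually, induction on the length gives
\begin{equation}\label{eq:value_res}
\ov{\res{g}{p}}=g\ov p,\qquad \ov{p|_h}=\ov ph.
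\end{equation}
If $\langle p\rangle=c$, we therefore have $\br(\res{g}{p})=(g\ov p)^*=(g\ov c)^*=\br(\res{g}{c})$, which is (R4). The axioms (CR1)--(CR5) are dual. By \eqref{eq:product} the labels of paths form a submonoid of $T$, and by assumption it is all of $T$.

By \eqref{eq:value} the map $\pi\colon[p]\mapsto\ov p$ is well defined and preserves $^+$ and $^*$, and it sends $[1_e]$ to $e$. Finally, \eqref{eq:value_res} with $g=h=\ov p^{\,*}\ov q^{\,+}$ gives $\ov{p\cdot q}=(\ov pg)(g\ov q)=\ov p\,\ov q$.
\end{proof}

Let $Y$ be a proper generating ideal of $S$. Take $T=S/\sigma$ and $Y_t=Y\cap t$ for each $\sigma$-class $t$. These sets are order ideals, $P(S)\subseteq Y_1$, and the classes which meet $Y$ generate $T$. Condition (F) holds because there $y$ is proper and $y\mathrel{\sigma}s$. So Lemma \ref{lem:evaluation} applies. It yields the graph
$$\G_{S,Y}=\{(y^+,[y]_\sigma,y^*)\colon y\in Y\}$$
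with compatible restrictions and corestrictions, called in \cite{KL} the {\em underlying graph} of $S$ with respect to $Y$.

\begin{theorem}\label{th:main}
If $Y$ is a proper generating ideal of an Ehresmann semigroup $S$, then $\pi\colon P(S)\rtimes_{\G_{S,Y}}S/\sigma\to S$ is an isomorphism. Moreover, $[p]\mathrel{\sigma}[q]$ if and only if $\bl(p)=\bl(q)$.
\end{theorem}

\begin{proof}
The map $c\mapsto\ov c$ is a bijection from the edges onto $Y$, and $\bl(p)=[\ov p]_\sigma$ for every path $p$. Under this bijection the paths with value $s$ correspond to the $Y$-factorizations of $s$. So $\pi$ is surjective. If a subpath $u$ has value $y\in Y$, then $\langle u\rangle=(y^+,[y]_\sigma,y^*)$ is the edge with value $y$. Hence equivalent $Y$-factorizations correspond to $\sim$-related paths, and $\pi$ is injective. The last claim follows since isomorphisms preserve $\sigma$ and $\bl(p)=[\ov p]_\sigma$.
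\end{proof}

Theorems \ref{th:construction} and \ref{th:main} contain all the assertions of \cite[Theorems 3.11, 3.14 and 3.15]{KL}. Together they give the following statement.

\begin{theorem}\label{th:combined}
An Ehresmann semigroup is proper if and only if it is isomorphic to $E\rtimes_{\G}T$ for some labelled directed graph $\G$ with compatible restrictions and corestrictions. The graph can be chosen so that two classes of paths are $\sigma$-related exactly when their labels are equal.
\end{theorem}

\section{Covers}\label{s:covers}

A {\em cover} of an Ehresmann semigroup $S$ is an Ehresmann semigroup with a morphism onto $S$ which is injective on projections.

\begin{theorem}[{\cite[Theorem 4.1]{KL}}]\label{th:cover}
Every Ehresmann semigroup $S$ has a proper cover.
\end{theorem}

\begin{proof}
Let $X$ be a generating set of $S$ and let $T$ be the free monoid on the alphabet $X$, with empty word $1$. Put $Y_1=P(S)$, $Y_a=\{s\in S\colon s\leq a\}$ for each letter $a\in X$, and $Y_t=\varnothing$ for all longer words $t$. An element $s$ of a given $Y_t$ is determined by $s^+$ and $s^*$. For $t=1$ this is clear. If $s=eaf$ with $e,f\in P(S)$, then $s^+\leq e$ and $s^*\leq f$ by \eqref{eq:rules}, so $s=s^+ss^*=s^+as^*$.

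In the situation of (F) the word $t=t_1\cdots t_n$ has length at most one, so there is a $k$ with $t_k=t$ and $t_i=1$ for all $i\neq k$. The factors $s_i$ with $i\neq k$ are projections. As the factorization is matching, they equal $s_k^+$ for $i<k$ and $s_k^*$ for $i>k$. Thus $s=s_k\in Y_t$, and $y=s$ by the previous paragraph.

Lemma \ref{lem:evaluation} now gives a morphism $P(S)\rtimes_{\G}T\to S$ which is injective on projections. It is surjective because its image contains $X$, and its domain is proper by Theorem \ref{th:construction}(4).
\end{proof}

\section{Connection with the work \cite{KL}}\label{s:connection}

The semigroup $E\rtimes_{\G}T$, the graph $\G_{S,Y}$ and the cover are those constructed in \cite{KL}. We have also kept the argument that restriction respects $\sim$ \cite[Lemma 3.9]{KL} and the correspondence between paths and factorizations. The proofs differ in three places.

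First, Lemma \ref{lem:greatest} and Proposition \ref{prop:assoc} replace the two lists of eleven properties in \cite[Lemmas 3.8 and 3.10]{KL}, including the inductive proof of (C) for paths, as well as the associativity calculation in \cite[Theorem 3.11]{KL}. We use (R3), (CR3) and (C) only for single edges, to set up the order $\preceq$.

Second, the proof of Theorem \ref{th:construction}(4) needs only that $\sigma$-related elements have equal labels, which is always true. The reverse implication is a hypothesis in \cite[Theorem 3.11(5)]{KL}, and \cite[Proposition 3.12]{KL}, which secures it for the cover, is no longer required.

Third, we always map paths into $S$ by multiplying them out. The axioms of the graph and the morphism property are then checked once for both theorems, and the identities \eqref{eq:value_res} take the place of \cite[Lemmas 3.2 and 3.3]{KL} on producing matching factorizations.

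\begin{remark}\label{rem:reading}
In Definition \ref{def:proper} contractions stay inside $Y$. This is how equivalence is used in the proof of \cite[Theorem 3.14]{KL}, although the text preceding \cite[Definition 3.5]{KL} allows arbitrary proper elements in the intermediate factorizations. Our conclusions that a semigroup is proper hold under either reading. For the isomorphism $S\simeq P(S)\rtimes_{\G_{S,Y}}S/\sigma$, however, the reading adopted here is necessary.

Indeed, let $S=\{1,a,0\}$ be the monoid with zero in which $a^2=0$, and put $s^+=s^*=1$ for all $s$. Both $\sigma$ and $\leq$ are trivial, so all elements are proper. Under the wider reading every factorization of $s$ is equivalent to $(s)$, so $Y=\{1,a\}$ would be a proper generating ideal. But $\G_{S,Y}$ consists of two loops, labelled $1$ and $a$, and contractions preserve the number of occurrences of the second loop in a path. Hence $P(S)\rtimes_{\G_{S,Y}}S/\sigma$ is infinite and is not isomorphic to $S$.
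\end{remark}

\end{document}
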